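# Credible Auctions via Batched Revelation: Optimal Collateral and Worst-Case Constant Rounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** An auctioneer who controls shill bidders can use aborts to probe the real bids. Ferreira's Sequential Revelation Auction (SRA) deters this with a penalty of $\sum_i \mathrm{Rev}(F_i)$ per abort, and its number of rounds grows linearly with the number of aborts. We improve both bounds. After a necessary repair to its gadget, the SRA is credible exactly when its penalty is at least an explicit quantity $\kappa(\mathbf F)$, which never exceeds the optimal revenue $\mathrm{OPT}(\mathbf F)$. For i.i.d. bidders, no protocol that recovers from aborts can ask less of its losers. We then give a credible, revenue-optimal auction that ends in a constant number of rounds *in every execution*. It asks for collateral $\kappa(\mathbf F)$, raised to $m\cdot\mathrm{OPT}(\mathbf F)$ only after an abort, where $m$ is the number of participants. Polynomial growth in $m$ is unavoidable when each participant escrows a bid-dependent amount at most once: with $T\ge2$ rounds of escrow, collateral $\lceil m^{1/(T-1)}\rceil\cdot\mathrm{OPT}(\mathbf F)$ suffices, and this is optimal up to a factor $O(\log^2 m)$. The constant-round auction extends to matroids.

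## 1 Introduction

An auction is *credible* if the auctioneer cannot profit from a deviation that bidders are unable to detect. Akbarpour and Li [AL20] showed that, without cryptography, a credible, truthful and optimal auction needs unbounded communication. Ferreira and Weinberg [FW20] obtained two rounds from commitments and collateral. Their Deferred Revelation Auction (DRA) fails on heavy-tailed distributions, because shills can decide whether to open after seeing the real bids.

Ferreira [F26] addressed heavy tails with the SRA. A secure multi-party computation (MPC) announces only who is winning, and that participant must open its bid and escrow it. If it refuses, it loses its collateral and the computation is repeated without it. The main theorem of [F26] gives credibility at penalty $\sum_{i=1}^n\mathrm{Rev}(F_i)$, for distributions with densities and vanishing revenue tails.

That paper leaves two gaps. Its penalty can be about $n$ times the revenue of the auction, and it asks whether a better analysis or another design can reduce this. Its round bound also holds only when nobody aborts.

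Ideally, one protocol would have collateral $O(\mathrm{OPT})$ and constantly many rounds in every execution. We achieve this with a collateral that rises only after an abort. We also prove that the rise cannot be avoided by changing the gadgets or the order of revelation.

### 1.1 Technical Overview

When a shill is announced as the winner, the auctioneer learns that each real value lies below some threshold. Lowering independent values cannot increase the optimal revenue. Hence any one shill, used afterwards as a price floor, is worth at most $\mathrm{OPT}$.

To save rounds, we examine several of the highest bids at once. A stage that exposes the top $s$ positions lets the auctioneer choose among $s$ floors, so it is worth at most $s\cdot\mathrm{OPT}$. The auction stays credible if the previous stage burns that much before the auctioneer sees anything. In particular, one abort at penalty $m\cdot\mathrm{OPT}$ pays for opening every bid.

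For the round lower bound, we hide a real bidder in a dense random ladder of shills. A protocol that asks many members of the ladder to escrow is likely to expose the real bidder. The number it can ask therefore grows by a limited factor in each round.

### 1.2 Our Contribution

We assume throughout that the mechanism ranks bids by a score, as Myerson's does. We use no density or tail condition.

1. **The exact penalty.** The SRA is credible if and only if its penalty is at least $\kappa(\mathbf F)\le \mathrm{OPT}(\mathbf F)$ (Theorem 6.2). For $n$ uniform bidders, the requirement falls from $n/4$ to less than $1/2$. For i.i.d. bidders, $\kappa$ is optimal among all safe protocols (Theorem 8.1).
2. **Constant rounds in the worst case.** A three-stage auction with at most two MPC calls is credible. When nobody aborts, its collateral is $\kappa(\mathbf F)$ (Theorem 6.2). A version for matroids needs only the *single-item* optimal revenue as initial collateral (Theorem 7.1).
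3. **The tradeoff.** With $T$ stages, collateral $\lceil m^{1/(T-1)}\rceil\cdot\mathrm{OPT}$ suffices. Theorem 8.2 matches this up to $O(\log^2m)$, even for protocols with a trusted mediator.

We also show that the gadget of [F26], as specified there, admits an attack against any fixed penalty. The repair is short, and our statements about the SRA refer to the repaired version.

### 1.3 Related Work

**Credible auctions.** The closest work is [F26], from which we take the model, the winner determination gadget and the escrow step. Our last stage is essentially the DRA with broadcast [FW20, CFK24]. Geometric ladders of shills appear in [FW20, F26].

The ascending auction of Essaidi, Ferreira and Weinberg [EFW22] introduced growing deposits. It handles heavy tails, but losers deposit amounts comparable to their bids, and its round bound holds only in expectation. Ganesh and Zhang [GZ25] extend that auction to matroids. They also extend the DRA to matroids with strongly regular distributions.

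Chung, Wu and Shi [CWS25] obtain constant rounds in a platform model, using timed commitments to force open withheld bids. We make no timing assumption, and our protocols must also recover from a winner who does not pay.

**Revenue monotonicity.** Lemma 5.1 is a case of the known monotonicity of optimal revenue under stochastic dominance [DHP16, Y17]. We include the standard quantile argument in a form that covers arbitrary distributions.

### 1.4 Paper Organization

Section 2 sets up the model, and Section 3 repairs the gadget. Section 4 defines the protocol. Sections 5 and 6 prove credibility, and Section 7 treats matroids. Section 8 contains the lower bounds.

## 2 Preliminaries

One item is sold to a set $N$ of $n$ real bidders with independent values $v_i\sim F_i$ on $[0,\infty)$. Let $\mathrm{OPT}=\mathrm{OPT}(\mathbf F)$ be the supremum of the expected revenue over dominant-strategy incentive compatible (DSIC), ex-post individually rational mechanisms. We assume it is finite. Put $\mathrm{Rev}(F_i)=\sup_p p\Pr[v_i\ge p]$, so that $\mathrm{OPT}\le\sum_i\mathrm{Rev}(F_i)$.

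The auctioneer may register finitely many shills. The total number $m$ of registered participants is public.

A deterministic allocation rule is *monotone* if a winner still wins after raising its bid. Its *threshold payment* is the infimum of the winner's winning bids. A monotone rule with threshold payments is DSIC and individually rational [M81].

**Definition 2.1 (Ranking mechanism).** Each participant $i$ has an index and a public, non-decreasing Borel score function $\sigma_i:[0,\infty)\to\{\bot\}\cup\mathbb R^2$. Here $\mathbb R^2$ is ordered lexicographically and $\bot$ is least. The auctioneer chooses the score functions of the shills. Participants are ranked by the scores of their bids, with ties going to the smaller index. A participant is *eligible* if its score is not $\bot$. The mechanism $M(A)$ gives the item to the highest-ranked eligible member of $A$ at its threshold payment. The ranking is *optimal* if $M(N)$ has expected revenue $\mathrm{OPT}$.

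Under the hypotheses of [F26], an optimal ranking is given by the ironed virtual value followed by the ironed bid, with score $\bot$ for negative ironed virtual values.

The *equal-revenue* distribution, $\Pr[v\ge y]=1/y$ for $y\ge1$, lies outside those hypotheses. Every price $p\ge 1$ earns exactly $1$ from such a bidder. So for $n$ such bidders $\mathrm{OPT}=n$, and the second-price auction with reserve $1$ is an optimal ranking mechanism.

Let $R(\mathbf v)$ be the revenue of $M(N)$. For a shill $j$ with a fixed index, score function and bid, define:

- $R^j(\mathbf v)$, the amount paid by real bidders in $M(N\cup\{j\})$;
- $E^j$, the event that no real bidder wins in $M(N\cup\{j\})$.

We allow $j=\varnothing$, meaning no shill. Note that $R^j=0$ on $E^j$ and $R^j\ge R$ off $E^j$. A *down-set* is an initial interval of $[0,\infty)$. The event $E^j$ is a product of down-sets.

### 2.1 Credibility

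The auctioneer's *net revenue* is the amount paid by real bidders minus the deposits lost by shills. A protocol is *credible* if, against real bidders who follow it, no undetectable deviation has higher expected net revenue than the honest run without shills. Our upper bounds cover every strategy for the shills. Our attacks use only actions that real participants could also take, so they are undetectable in the sense of [AL20, F26].

**Definition 2.2 (Safety).** A protocol is *safe* if, whoever aborts and whenever they do so, the outcome is $M(A)$ for the set $A$ of participants who were not excluded for aborting. The price must be covered by the winner's deposit and paid to the auctioneer.

This is an ex-post form of the safety requirement of [F26], which is stated there in expectation. Our lower bounds use the ex-post form.

### 2.2 Cryptography

Like [F26], we analyze incentives in the ideal model. There is a broadcast channel, an ideal commitment scheme, and a public escrow that can burn deposits. In particular, shill bids are independent of the real values.

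MPC has *identifiable abort*. The adversary sees the output first, and may then replace it by the name of one corrupted party to the computation. Outputs and names are public. Constant-round protocols with identifiable abort and public verifiability exist under standard assumptions [IOZ14, BOSS20]. In every round, shills may act after the real bidders.

## 3 Strawman

The gadget of [F26] treats a party with an invalid opening as absent. It outputs the winner among the other parties, together with the list of absentees. If the computation is aborted, however, that list is never delivered and only one party is penalized. For one penalty, the auctioneer can therefore compare the real bids with any shill it likes.

Let $F_H$ be the truncated equal-revenue distribution of [F26]. It satisfies $\Pr[v\ge y]=1/y$ for $1\le y\le H$ and $\mathrm{Rev}(F_H)=1$, and it is ranked by bid.

**Proposition 3.1.** For every penalty $k$ and all large $H$, the SRA with this gadget is not credible against one bidder drawn from $F_H$.

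*Proof.* Put $h=4k+4$, take an integer $L>4k+4$, and let $H\ge2^Lh$. Register shills bidding $h,2h,\dots,2^{L-1}h$, and a spare shill bidding $1$. In the first call, the shills above $h$ supply invalid openings. The auctioneer learns whether $v>h$ and aborts in the name of the spare, losing $k$.

If $v<h$, all shills comply from then on. If $v>h$, which has probability $1/h$, every shill announced as the winner refuses to escrow. This costs at most $Lk$. For $0\le a<L$, the bidder pays $2^ah$ when $2^ah<v<2^{a+1}h$, which contributes $1/2$ in expectation. The expected net revenue is at least $L/2-k-Lk/h\ge L/4-k>1$. ∎

**Definition 3.2 (Strict gadget).** The strict gadget on a set $Y$ receives an opening from each member of $Y$. If all are valid, it announces the winner of $M(Y)$, if there is one. Otherwise it announces only the name of the first member with an invalid opening.

A call thus either succeeds or *blames* one member of $Y$, through an invalid opening or an abort. A participant who follows the protocol is never blamed.

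## 4 The Protocol

A *schedule* consists of positive integers $s_1=1,s_2,\dots$ and collaterals $k_1\le k_2\le\cdots$. Both may depend on $m$. An *excluded* participant leaves the active set $A$, and its deposit is burned.

**Algorithm 1: Batched Revelation Auction (BRA).**

*Commit phase.* Each participant deposits $k_1$ and commits to a bid. Let $A$ be the set of those who do so.

*Stage $u=1,2,\dots$*

1. **Top-up.** Each member of $A$ raises its collateral to $k_u$ or is excluded.
2. **Selection.** If $s_u>|A|$, put $B=A$. Otherwise, run the strict gadget on $A\setminus Z$ for every $Z\subseteq A$ with $|Z|<s_u$, in parallel. Exclude the set $X$ of blamed participants. Let $B$ be the set of winners announced by the calls with $Z\supseteq X$.
3. **Escrow.** Each member of $B$ opens its commitment and adds its bid to its deposit, or is excluded.
4. If Steps 2 and 3 excluded at least $s_u$ participants, go to the next stage. Otherwise close.

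*Closing.* Each member of $A$ that has not yet opened does so or is excluded. Run $M(A)$. Pay the price to the auctioneer from the winner's deposit, and return the rest of the deposits of $A$.

Each stage takes a constant number of rounds. A stage with $s_u=1$ makes one gadget call. A stage with $s_u>|A|$ makes none and always closes. The schedule $s_u\equiv1$, $k_u\equiv k$ is the SRA with the strict gadget.

### 4.1 Safety and Incentives

**Proposition 4.1.** The BRA is safe, and following it with a truthful bid is an ex-post Nash equilibrium for the real bidders.

*Proof.* Suppose the run closes in stage $u$. If $s_u>|A|$, every survivor has escrowed its bid.

Otherwise $|X|<s_u$. Every call with $Z\supseteq X$ succeeded, since a failed call blames someone in $X\setminus Z$. So $B$ consists of the $s_u-|X|$ highest-ranked eligible members of $A\setminus X$, or of all the eligible members if there are fewer. Fewer than $s_u$ participants were excluded. Hence either some member of $B$ escrowed, or no eligible participant remains.

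In all cases the highest-ranked eligible survivor, if any, lies in $B$ and has escrowed. Nothing more is asked of it, and its bid covers its price. This proves safety.

A bidder who deviates alone is either excluded, with utility at most $0$, or receives the outcome of $M$ for its committed bid. Neither is better than truthful play, because $M$ is DSIC and individually rational. ∎

## 5 Bounding the Value of an Abort

**Lemma 5.1.** Let $D=\prod_{i\in N}D_i$ be a product of down-sets. Let $Q$ be the revenue of a monotone single-item rule with threshold payments. Then
$$\mathbb E[Q\,\mathbf 1_D]\le\mathrm{OPT}\cdot\Pr[D].$$

*Proof.* Assume $\Pr[D]>0$. Let $\tilde F_i$ be the distribution function of $v_i$ given $v_i\in D_i$. Then $\tilde F_i\ge F_i$ pointwise. Draw independent uniform $U_i\in[0,1]$ and put
$$g_i(z)=\inf\bigl\{y\ge0:\ \tilde F_i(y)\ge F_i(z^-)+U_i\,(F_i(z)-F_i(z^-))\bigr\}.$$
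The map $g_i$ is non-decreasing, and $g_i(z)\le z$. At $z=v_i$ the right side of the inner inequality is uniform on $[0,1]$, so $g_i(v_i)\sim\tilde F_i$.

Consider the rule that allocates on bids $\mathbf b$ as the given rule does on $(g_i(b_i))_i$. It is monotone for each fixed $\mathbf U$, and we charge its threshold payments. If $z$ is a winning bid for $i$ in the new rule, then $g_i(z)\le z$ is a winning bid in the old one. So the new threshold is at least the old threshold. The new mechanism therefore earns at least $\mathbb E[Q\mid D]$ under $\mathbf F$, and it earns at most $\mathrm{OPT}$. ∎

**Definition 5.2 (Option value).** For a shill $j$, let
$$\Gamma(j)=\mathbb E\bigl[(R^j-R)\,\mathbf 1_{\overline{E^j}}\bigr].$$
This is the expected price increase that $j$ causes when it loses. Let $\kappa=\kappa(\mathbf F)$ be the least non-negative number with $\Gamma(j)\le\kappa\Pr[E^j]$ for every possible shill $j$.

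**Lemma 5.3.** If the ranking is optimal, then $\kappa\le\mathrm{OPT}$.

*Proof.* We have $\mathbb E[R^j]\le\mathrm{OPT}=\mathbb E[R]$. By Lemma 5.1,
$$\Gamma(j)=\mathbb E[R^j]-\mathbb E[R]+\mathbb E[R\,\mathbf 1_{E^j}]\le\mathbb E[R\,\mathbf 1_{E^j}]\le\mathrm{OPT}\cdot\Pr[E^j].\qquad∎$$

**Example 5.4.** For $n$ uniform bidders on $[0,1]$, a floor $r\in[1/2,1]$ gives $\Gamma=n(1-r)\int_{1/2}^rt^{n-1}dt$ and $\Pr[E^j]=r^n$. Thus
$$\kappa=\max_{1/2\le r\le1}(1-r)\bigl(1-(2r)^{-n}\bigr)<\tfrac12,$$
whereas $\sum_i\mathrm{Rev}(F_i)=n/4$.

For $n$ equal-revenue bidders, every floor $r\ge 1$ gives $\mathbb E[R^j]=n$. Hence $\Gamma=\mathbb E[R\,\mathbf 1\{\max_i v_i<r\}]$, which tends to $n$ as $r\to\infty$. Here $\kappa=\mathrm{OPT}=n$, so Lemma 5.3 is tight.

## 6 The Batched Revelation Auction is Credible

**Theorem 6.1.** Suppose that for some $w\in\{1,2,\dots\}\cup\{\infty\}$ the schedule satisfies:

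- (i) $s_u=1$ for $u\le w$, and $k_u\ge\kappa$ for $u<w$;
- (ii) $s_uk_u\ge s_{u+1}\,\mathrm{OPT}$ for $u\ge w$.

Then every strategy of the auctioneer has expected net revenue at most $\mathrm{OPT}$.

**Proof roadmap.** Until a real bidder is exposed, the auctioneer sees a fixed transcript. We split the value profiles by the first stage at which exposure is possible. The revenue of each stage is then charged to the collateral burned in the stage before.

*Proof.* Fix the auctioneer's coins, so that its strategy is deterministic and the shills are fixed.

**Step 1: The blind run.** Run this strategy with gadgets that treat all real bidders as ineligible. Let $\tau$ be the stage in which this run closes. For $u\le\tau$, let $S_u$ be the set of shills active after the top-up of stage $u$. No real bid is opened before stage $\tau$, so $\tau$ and $S_1\supseteq\dots\supseteq S_\tau$ do not depend on $\mathbf v$. Each stage $u<\tau$ burns at least $s_uk_u$ of the shills' collateral.

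Let $E_u$ be the event that every eligible real bidder is outranked by at least $s_u$ members of $S_u$. Put $G_u=E_1\cap\dots\cap E_u$, with $G_0$ the whole space. Each $G_u$ is a product of down-sets.

A call in stage $u$ omits fewer than $s_u$ participants. On $E_u$, it therefore has the same output as in the blind run. By induction, for $u<\tau$ the true run agrees with the blind run on $G_u$ through the top-up of stage $u+1$.

On $G_\tau$ no real bidder wins. If stage $\tau$ uses gadgets, the run closes there and any winner lies in $B$, which contains only shills. If it does not use gadgets, then $|S_\tau|<s_\tau$, so $E_\tau$ says that no real bidder is eligible.

**Step 2: The payment after exposure.** List $S_u$ in decreasing rank, followed by $\varnothing$. Let $J_u$ consist of the first $s_u$ entries, or of the whole list if it is shorter.

On $G_{u-1}\setminus G_u$, the highest-ranked real bidder $i$ is outranked by fewer than $s_u$ members of $S_u$. So the first entry $j$ of the list that does not outrank $i$ lies in $J_u$. By safety, the outcome is $M(N\cup S')$ for some $S'\subseteq S_u$. The only real bidder who can win is $i$. If it does, no member of $S'$ ranks above $j$, so $i$ pays at most $R^j$.

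The expected net revenue is therefore at most
$$\sum_{u=1}^{\tau}P_u-\sum_{u=1}^{\tau-1}s_uk_u\Pr[G_u],\qquad P_u=\mathbb E\Bigl[\max_{j\in J_u}R^j\cdot\mathbf 1_{G_{u-1}\setminus G_u}\Bigr].\tag{1}$$

**Step 3: Stages after $w$.** For $w<u\le\tau$, Lemma 5.1 and (ii) give
$$P_u\le\sum_{j\in J_u}\mathbb E[R^j\mathbf 1_{G_{u-1}}]\le s_u\,\mathrm{OPT}\cdot\Pr[G_{u-1}]\le s_{u-1}k_{u-1}\Pr[G_{u-1}].$$
Each such term of (1) is cancelled by the preceding penalty.

**Step 4: Stages up to $w$.** Put $t=\min(w,\tau)$. For $u\le t$, the set $J_u$ has a single entry $j_u$. Since the sets $S_u$ decrease, $G_u=E^{j_u}$. As $R^{j_u}\ge R$ off $G_u$,
$$P_u\le\mathbb E[R\,\mathbf 1_{G_{u-1}\setminus G_u}]+\Gamma(j_u).$$
Summing over $u\le t$ gives
$$\sum_{u\le t}P_u\le\mathbb E[R\,\mathbf 1_{\overline{G_t}}]+\Gamma(j_t)+\sum_{u<t}\Gamma(j_u)=\mathbb E[R^{j_t}]+\sum_{u<t}\Gamma(j_u).$$
The first term on the right is at most $\mathrm{OPT}$. By (i), $\Gamma(j_u)\le k_u\Pr[G_u]$ for $u<t$. So (1) is at most $\mathrm{OPT}$. ∎

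**Theorem 6.2 (Main theorem).** Let $\mathbf F$ be any product distribution with an optimal ranking, so that $\kappa\le\mathrm{OPT}$. The following auctions are safe, ex-post incentive compatible and revenue-optimal.

- **(a)** The SRA is credible if and only if its penalty is at least $\kappa$. In particular, penalty $\mathrm{OPT}$ suffices.
- **(b)** The BRA with $(s_1,s_2,s_3)=(1,1,m)$ and $(k_1,k_2,k_3)=(\kappa,\,m\,\mathrm{OPT},\,m\,\mathrm{OPT})$ is credible. Every execution has at most three stages and two gadget calls, and hence $O(1)$ rounds. If nobody aborts, it closes in stage 1.
- **(c)** For $T\ge2$ and $\lambda=\lceil m^{1/(T-1)}\rceil$, the BRA with $s_u=\lambda^{u-1}$ and $k_u\equiv\lambda\,\mathrm{OPT}$ is credible. Every execution has at most $T$ stages.

*Proof.* The common properties follow from Proposition 4.1 and the optimality of the ranking. For credibility, apply Theorem 6.1 with $w=\infty$, $w=2$ and $w=1$ respectively. In (b), repeat the last entry of the schedule in all later stages. After stage 1 we have $|A|<m$, so any later stage with $s_u\ge m$ closes. This gives the bounds on the number of stages.

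For the converse in (a), let the penalty be $k<\kappa$. Choose a shill $j$ with $\Gamma(j)>k\Pr[E^j]$, and let it refuse to escrow if it is announced as the winner. The net revenue is $R^j$ off $E^j$ and at least $R-k$ on $E^j$. Its expectation is at least $\mathrm{OPT}+\Gamma(j)-k\Pr[E^j]>\mathrm{OPT}$. ∎

Any upper bound on $\mathrm{OPT}$ can replace both $\kappa$ and $\mathrm{OPT}$ in these schedules. A protocol that does not know which participants are real can use the optimal revenue from all registered participants.

If the ranking is not optimal, Theorem 6.1 with $w=1$ still applies. The gain from deviating is then at most the ranking's shortfall from $\mathrm{OPT}$.

Part (b), and part (c) with $T=2$, use at most two gadget calls. For other $T$, part (c) may use superpolynomially many parallel calls. Its role is to show that Theorem 8.2 is tight.

## 7 Matroids

Now let the feasible sets of real winners form a matroid, with optimal revenue $\mathrm{OPT}_{\mathcal M}$. We keep $\mathrm{OPT}$ for the single-item optimum. As in [GZ25], the auctioneer may announce any matroid on the participants whose independent sets of real bidders are feasible.

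The mechanism $M(A)$ is now greedy. An eligible participant wins if it is not spanned by the eligible members of $A$ that outrank it, and it pays its threshold. With Myerson's ranking, under the distributional hypotheses of [F26], this maximizes ironed virtual surplus and earns $\mathrm{OPT}_{\mathcal M}$.

Run the BRA with $(s_1,s_2,s_3)=(1,1,m)$. The gadget now announces the whole winning set, and every announced winner escrows if it has not already done so.

Deleting participants keeps each remaining winner winning, at a weakly lower price. Deleting only losers leaves the winning set unchanged. Safety and the incentive property follow as before.

**Theorem 7.1.** With $k_1=\mathrm{OPT}$ and $k_2=k_3=m\sum_i\mathrm{Rev}(F_i)$, every strategy has expected net revenue at most $\mathrm{OPT}_{\mathcal M}$. So the auction is credible whenever the greedy mechanism is optimal, and it always ends in $O(1)$ rounds.

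*Proof.* Fix a deterministic strategy. Call the first exclusion in Steps 2–3 of stage 2, if there is one, the *trigger*. Let $x_1,\dots,x_q$ be the shills excluded before the trigger and before closing. List them in order of exclusion, with simultaneous exclusions ordered by index.

Let $W_\ell$ be the winning set after deleting $x_1,\dots,x_\ell$. Let $H_\ell$ record $W_0,\dots,W_\ell$ and the values of their real members. Then $H_\ell$ determines everything the auctioneer has seen when it decides on $x_{\ell+1}$, on the trigger, or on making no further exclusion before closing.

An independent set $W$ of eligible participants is the winning set exactly when each other active participant is ineligible or is spanned by the members of $W$ that outrank it. Once the bids in $W$ are fixed, this confines each other bid to a down-set. Hence, given $H_\ell$, the real bidders outside $W_\ell$ have independent values, each conditioned on a down-set.

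A real winner pays at most its price at the time it first wins. We bound these prices in three groups.

*Members of $W_0$.* Their prices are those of a feasible DSIC mechanism for the real bidders. They total at most $\mathrm{OPT}_{\mathcal M}$ in expectation.

*Bidders who enter when $x_{\ell+1}$ is deleted.* There is none unless $x_{\ell+1}\in W_\ell$. In that case the only possible entrant is the highest-ranked eligible remaining participant outside the span of $W_\ell\setminus\{x_{\ell+1}\}$. Lowering the entrant's bid does not change $W_\ell$. So its price is its threshold in this single-item contest. By Lemma 5.1, the conditional expectation of that price given $H_\ell$ is at most $\mathrm{OPT}$. The exclusion burns at least this much.

*Bidders who enter after the trigger.* Whichever shills survive, such a bidder $i$ pays one of at most $m$ prices. These are its threshold for eligibility and, for each other participant, its threshold for being eligible and outranking that participant. None of them depends on $v_i$, and conditioning on a down-set does not increase $\Pr[v_i\ge p]$. So $i$ pays at most $m\,\mathrm{Rev}(F_i)$ in expectation given $H_q$. The sum over $i$ is at most $k_2$, which the trigger burns.

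Without a trigger, exclusions during closing create no new winners. Adding the three bounds proves the theorem. ∎

## 8 Lower Bounds

We return to a single item and allow the designer a trusted mediator.

In a *deposit protocol*, the mediator knows all bids but does not know who is a shill. In each of finitely many rounds it may ask participants to raise their deposits, using any randomized rule. A participant who refuses is excluded and loses at most its current deposit. Deposits are public, and shills answer after real bidders. The protocol must be safe, and survivors recover their deposits apart from the price.

Our attacks only choose bids and refuse deposits. They therefore apply to cryptographic protocols with these payment rules, since the mediator can run everyone's prescribed code.

### 8.1 Collateral

In the *symmetric setting*, values are i.i.d. and all participants, including shills, share one optimal score function. Then $\kappa$ is defined over such shills, and Theorem 6.2 holds with this $\kappa$.

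**Theorem 8.1.** In the symmetric setting, suppose a deposit protocol is credible and that, in runs without refusals, no loser's deposit exceeds $k$. Then $k\ge\kappa$. In particular, $k\ge\mathrm{OPT}$ for equal-revenue bidders.

*Proof.* Register one shill $j$, and let it refuse the first request that would take its deposit above $k$. Off $E^j$ the shill is a loser in the run without refusals. So it receives no such request, and the revenue is $R^j$.

On $E^j$ we claim that the net revenue is at least $R-k$. This is clear if $j$ refuses or if $R=0$. Otherwise $j$ wins with a deposit of at most $k$, so its price is at most $k$. Let $i$ be the winner of $M(N)$. Any bid with which $j$ beats $i$ has score at least that of $v_i$. It is therefore also a winning bid for $i$ in $M(N)$. Thus $R$ is at most the price of $j$, and the net revenue is $0\ge R-k$.

The deviation earns at least $\mathrm{OPT}+\Gamma(j)-k\Pr[E^j]$. Credibility gives $\Gamma(j)\le k\Pr[E^j]$ for every $j$. The last claim follows from Example 5.4. ∎

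### 8.2 Rounds

Fix $K$, and say that a *call* is a request for a total deposit above $K$. A deposit protocol is *$(K,T)$-flat* if:

- each participant is called at most once, for a total of at most $K$ plus its bid; and
- all calls occur in $T$ designated *call rounds*.

Any amount of other interaction is allowed. A single-item BRA with at most $T$ stages and all $k_u\le K$ is $(K,T)$-flat.

**Theorem 8.2.** Let $1\le n\le m/2$ and $K\ge n$. Consider a $(K,T)$-flat protocol for the second-price auction with reserve $1$ among $m$ participants. Suppose it is credible whenever $n$ of the participants are real equal-revenue bidders, so that $\mathrm{OPT}=n$. Then
$$m\le(4000\ln m)^T\,(K/n)^{T-1}.$$

For $T\ge2$ this gives
$$K\ge\frac{m^{1/(T-1)}}{(4000\ln m)^2}\cdot\mathrm{OPT},$$
matching Theorem 6.2(c). It also shows that collateral $O(\mathrm{OPT})$ forces $\Omega(\log m/\log\log m)$ rounds. Taking $n=m/2$ covers protocols that compute their collateral from all registered participants.

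*Proof.* We may assume $m\ge100$ and $1\le T\le m/8$. For smaller $m$ or larger $T$ the bound is immediate, and a protocol without calls cannot cover prices above $K$. Put
$$\lambda=K/n,\qquad h=4mnK,\qquad L=\lfloor m/(8\ln m)\rfloor\ge m/(16\ln m),\qquad D=48\ln m.$$
A *low* bid is an equal-revenue draw conditioned to be below $h$. A *high* bid has density $1/(bL\ln2)$ on $[h,2^Lh)$. For $0\le a<L$, *block $a$* consists of the participants bidding in $[2^ah,2^{a+1}h)$. Ties have probability zero and are ignored.

**Step 1: A reference run.** Let $s$ be an integer with $m/4\le s\le m/2$. A uniformly random set of $s$ participants bid high, and the others bid low, all independently. Everyone complies with every request, except that high participants refuse calls.

Let $C_t$ be the number of high participants called in the first $t$ call rounds, and put $c_t(s)=\mathbb E[C_t]$. If two high participants were never called, the winner would owe at least $h>K$ with a deposit of at most $K$. Therefore
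$$c_T(s)\ge s-1.\tag{2}$$

A participant called in call round $t$ is *good* if it lies in a block $a\ge3$ such that blocks $a-1$ and $a-3$ are nonempty and none of their members was called earlier. Let $g_t(s)$ be the expected number of good participants in that round.

Each block size is binomial, with mean between $2\ln m$ and $8\ln m$. A block is thus empty with probability at most $m^{-2}$. By a Chernoff bound, its size exceeds $D$ with probability at most $2^{-D}\le m^{-2}$. So, except with probability $1/m$, all blocks have between $1$ and $D$ members.

In that case each earlier call spoils at most two blocks. At most $D(2C_{t-1}+3)$ of the $C_t-C_{t-1}$ newly called high participants then fail to be good. Hence
$$g_t(s)\ge c_t(s)-(2D+1)\,c_{t-1}(s)-3D-1.\tag{3}$$

**Step 2: A deviation.** Fix $t$, and fix $s$ with $m/4\le s\le m/2-1$. Credibility holds for every set of $n$ real bidders, so we may average over a uniformly random such set. A uniformly random set of $s$ shills bid high, and the other shills bid low.

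Before call round $t$, the shills behave as in the reference run. In that round they first observe the real bidders.

- Suppose some real bidder is called and deposits $K+e$ with $e\ge h$. Take the largest such $e$. From then on, shills bidding less than $e$ comply, and the others refuse calls.
- Otherwise, all shills comply from then on.

**Step 3: Its cost.** Given that all real values are below $h$, the run up to call round $t$ is a reference run with parameter $s$. No shill refuses after that, and each earlier refusal costs at most $K$. With the remaining probability, at most $n/h$, the shills lose at most $mK$. The expected loss is therefore at most $Kc_{t-1}(s)+1$.

**Step 4: Its revenue.** Consider the event that one real bidder $I$ has value $v\in[h,2^Lh)$ and all other real values are below $h$. We compare it with a reference profile with parameter $s+1$ in which $I$ is a uniformly random high participant. On this event, the joint law of the bids and $I$ has density
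$$n(1-1/h)^{n-1}\,\frac{L\ln2}{v}\ \ge\ \frac{nL}{2v}\tag{4}$$
with respect to that reference law. Use the same mediator coins in both runs. If $I$ is not called before call round $t$, the two runs agree through the requests of that round.

Suppose $I$ is good in round $t$, lies in block $a$, and is called for $K+e$. Then $e\le v$, and no high participant has accepted an earlier call.

In any continuation where $I$ complies and all participants above $v$ refuse their calls, $I$ wins. Indeed, any other winner would be uncalled and would owe at least $v>K$.

Apply this to the continuation in which everyone below $v$ complies. Block $a-1$ survives, and the deposit of $I$ cannot be raised again. Safety therefore gives $K+e\ge2^{a-1}h$, and so $e\ge2^{a-2}h\ge h$.

In the actual deviation, the shills above $v$ consequently refuse their calls, while block $a-3$ complies. So $I$ wins and pays at least $2^{a-3}h\ge v/16$. By (4), the expected payment is at least
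$$\frac{nL}{32}\cdot\frac{g_t(s+1)}{s+1}\ \ge\ \frac{n\,g_t(s+1)}{512\ln m}.$$
The expected net revenue is at most $n$ by credibility. With Step 3, this yields
$$g_t(s+1)\le512\ln m\,\bigl(2+\lambda\,c_{t-1}(s)\bigr).\tag{5}$$

**Step 5: The recursion.** Let $\gamma_t=1+\max\{c_t(s):m/4+t\le s\le m/2\}$, so that $\gamma_0=1$. The range of $s$ is nonempty for $t\le T$. Combining (3) at $s+1$ with (5) gives
$$\gamma_t\le1170\ln m+609\,\lambda\ln m\,(\gamma_{t-1}-1).$$
Thus $\gamma_1\le1170\ln m$, and $\gamma_t\le1170\,\lambda\ln m\cdot\gamma_{t-1}$ for later $t$. By (2),
$$m/3\le\lfloor m/2\rfloor\le\gamma_T\le(1170\ln m)^T\lambda^{T-1},$$
which implies the theorem. ∎

## 9 Conclusion

The collateral needed to deter strategic aborts is $\kappa(\mathbf F)\le\mathrm{OPT}(\mathbf F)$, and a credible optimal auction can start from this amount and still finish in constantly many rounds in every execution. Among flat protocols, a constant bound on the rounds forces the collateral to grow polynomially in the number of participants in some executions.

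**Remaining gaps.** Our bounds on the tradeoff differ by $O(\log^2m)$. We do not know whether Theorem 6.2(c) can be achieved with polynomial communication for every $T$. We prove that $\kappa$ is optimal among all protocols only in the symmetric setting.

**Other deposit rules.** Theorem 8.2 does not cover protocols that raise a participant's deposit several times in a bid-dependent way, as [EFW22] does. It remains open whether such a protocol can have constantly many rounds while never asking a participant for more than its bid plus $O(\mathrm{OPT})$.
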